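# Beyond the $b^{2/3}$ law for the Hopf bifurcation with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxendale proved that the top Lyapunov exponent $\lambda$ of the Hopf normal form with additive noise is asymptotic to a multiple of $b^{2/3}$ as the shear $b\to\infty$. We prove an asymptotic expansion to all orders. Its second term is logarithmic, and we compute it. We also show that $\lambda<0$ whenever the twist $|b|/a$ is at most $2$, whatever the other parameters. Finally, outside a bounded interval of the normalized bifurcation parameter, we prove that there is exactly one critical shear and determine its growth.

## 1. Introduction

Consider
$$dZ=\big[(\mu+i\omega)Z-(a-ib)|Z|^2Z\big]dt+\sigma\,(dW^1+i\,dW^2),\qquad a,\sigma>0 .$$
The top Lyapunov exponent $\lambda(\mu,a,b,\sigma)$ is independent of $\omega$ and even in $b$, so we take $b\ge0$. By [B, Prop. 3.1],
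$$\lambda(\mu,a,b,\sigma)=\sigma\sqrt a\;\lambda\Big(\frac{\mu}{\sigma\sqrt a},1,\frac ba,1\Big).\tag{1}$$
The stationary density of $s=|Z|^2$ on $(0,\infty)$ is $p(s)\propto\exp\big((\mu s-as^2/2)/\sigma^2\big)$. It does not depend on $b$. We write $\langle f\rangle=\int_0^\infty fp\,ds$.

### Previous results

**(P1) Large shear.** Baxendale [B, Thm 3.1] proved that
$$\lambda=\gamma_0(2b\sigma)^{2/3}\langle s^{1/3}\rangle+o(b^{2/3}),\qquad \gamma_0=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}.$$
I know of no sharper result for this system. For a different oscillator, [B2] obtains the analogous leading term with an error bound.

**(P2) Stability.** There is a non-explicit $k_0>0$ such that $\lambda<0$ whenever $b\le k_0a$ [B, Cor. 3.4]. The known explicit criterion is $\sqrt{a^2+b^2}\,\langle s\rangle\le\langle2as-\mu\rangle$ [DNR, DELR]. It gives $b\le\sqrt3\,a$ at $\mu=0$, and its range shrinks to $b=0$ as $\mu\to\infty$.

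**(P3) Instability.** Let $a=\sigma=1$. There is $k_1$ such that $\lambda>0$ if $\mu\ge1$ and $b\ge k_1\mu$, or if $\mu\le-1$ and $b\ge k_1\mu^2$ [B, Cor. 3.2].

**(P4) Large $\mu$.** As $\mu\to\infty$, we have $\mu^{-1}\lambda(\mu,1,\beta\mu,1)\to2\Psi(\beta^2/2)$ [CE], locally uniformly in $\beta>0$ [B, Thm 3.4]. Here
$$2\Psi(\zeta)=\frac{\int_0^\infty(u-1)u^{-1/2}e^{-W(u)/\zeta}du}{\int_0^\infty u^{-1/2}e^{-W(u)/\zeta}du},\qquad W(u)=\frac{u^3}6-\frac u2 .$$
The function $\Psi$ is negative on $(0,c_*)$ and positive on $(c_*,\infty)$, where $c_*\approx3.543$ [ELR].

**(P5) The transition.** For $a=\mu=4$ and $\sigma=\sqrt2$, a computer-assisted proof [BCLR] confines the zeros of $\lambda$ with $b\le30$ to $(21.5322,21.5381)$. Lian and Zhang [LZ] prove that $\lambda$ is continuous in $b$. As far as I know, uniqueness of the zero has not been proved for any parameter values.

### New results

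**Theorem 1.** Fix $\mu\in\mathbb R$ and $a,\sigma>0$. As $b\to\infty$ there is a complete asymptotic expansion
$$\lambda\sim\sum_{k\ge-1}\mathsf a_k\,b^{-2k/3}+\sum_{k\ge1}\mathsf b_k\,b^{-k/2}+\log b\sum_{k\ge0}\mathsf c_k\,b^{-2k}.$$
There is an absolute constant $K$ such that the expansion begins
$$\lambda=\gamma_0(2b\sigma)^{2/3}\langle s^{1/3}\rangle+\frac1{30}\Big\langle(as-\mu)\log\frac{bs^2}{\sigma^2}\Big\rangle-\langle2as-\mu\rangle+K\langle as-\mu\rangle+O(b^{-1/2}).$$

Since $\langle as-\mu\rangle=\sigma^2p(0)>0$, the remainder in (P1) is asymptotic to $\frac1{30}\sigma^2p(0)\log b$.

By (1), it suffices to state the other results for $a=\sigma=1$. Put $\rho=\sqrt{1+b^2}$, $m=\langle s\rangle$ and $\mu_+=\max(\mu,0)$.

**Theorem 2.** Let $a=\sigma=1$. For all $\mu$ and $b$,
$$\lambda\le\max\Big\{\mu,\ \frac\rho2+\frac38\mu_+\Big\}-(2m-\mu).$$
In particular, $\lambda<0$ if $b\le2$, and also if $\rho\le\frac54\mu$.

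Thus $k_0=2$ is admissible in (P2). The second condition excludes the possible gaps in the stable region at small $b/\mu$ left open in [B, §3.5].

**Theorem 3.** Let $a=\sigma=1$.

1. For every $\mu$, the function $b\mapsto\lambda$ is real analytic, has finitely many zeros, and is strictly increasing for large $b$.
2. There is $\mu_1$ such that, if $\mu\le2/5$ or $\mu\ge\mu_1$, then $\lambda$ has exactly one zero $b_c(\mu)$ in $[0,\infty)$. The zero is simple, with $\lambda<0$ below it and $\lambda>0$ above it.
3. As $\mu\to+\infty$, $b_c/\mu\to\sqrt{2c_*}$. As $\mu\to-\infty$, $b_c/\mu^2$ converges to a limit in $[1,\infty)$.

In the range of part 2, the system therefore synchronizes for $b<b_c$ [DELR], and it has an SRB measure exactly when $b>b_c$ [LZ]. I do not prove uniqueness for $2/5<\mu<\mu_1$. Nor do I evaluate $K$, $\mu_1$, or the last limit.

### Method and credits

We write the stationary equation as a complex symmetric elliptic system for angular Fourier coefficients. For constant coefficients, the passage from a Fourier transform to Airy functions is classical (Frisch–Lloyd, Halperin; see [CLTT]), and the $2/3$ scaling is that of Pinsky and Wihstutz [PW]. Identity (7) is in the spirit of the Fisher information formula of [BBP]. Section 3 uses Agmon-type weights and an elementary form of the Brüning–Seeley singular asymptotics lemma. Section 4 uses the adjoint method of [APW].

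## 2. An elliptic system for $\lambda$

The Furstenberg–Khasminskii formula [B, §1.1] states that $\lambda=\mathbb E\,Q$, where
$$Q=\mu-ar^2+2r^2\cos\psi\,(b\sin\psi-a\cos\psi).$$
The expectation is under the stationary law of the generator
$$\mathcal L=\tfrac{\sigma^2}2\nabla^2+(\mu-ar^2)r\partial_r+2r^2\cos\psi\,(b\cos\psi+a\sin\psi)\partial_\psi .\tag{2}$$
We regard $(r,\psi)$ as polar coordinates on $\mathbb R^2$. Then (2) is elliptic with polynomial drift, so its stationary law has a smooth density on $\mathbb R^2$. Under this law $s=r^2$ has density $p$.

**From now on $a=\sigma=1$.** Then $p'=(\mu-s)p$ and $m-\mu=p(0)>0$. Set
$$\gamma=\lambda+2m-\mu .$$
Define $\theta$ by $e^{i\theta}=-e^{2i\psi}(b-i)/\rho$. In the variables $(s,\theta)$,
$$\mathcal L=\frac2p\,\partial_s(sp\,\partial_s)+\frac2s\,\partial_\theta^2+2s(b-\rho\cos\theta)\partial_\theta,\qquad Q=\mu-2s-\rho s\sin\theta .$$
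Let $v_n(s)=\mathbb E[e^{in\theta}\mid s]$. Then $v_0=1$, $|v_n|\le1$, and $\gamma=-\rho\langle s\operatorname{Im}v_1\rangle$. Applying stationarity to $\phi(s)e^{in\theta}$, with $\phi\in C_c^\infty(0,\infty)$, gives
$$\frac2n\Big[-\frac{(spv_n')'}p+\frac{n^2}sv_n\Big]=is\,(2bv_n-\rho v_{n+1}-\rho v_{n-1}),\qquad n\ge1.\tag{3}$$

For sequences $u=(u_n(s))_{n\ge0}$ write $\delta u_n=u_n-u_{n-1}$. Sums over $n$ run over $n\ge1$. Define the symmetric bilinear forms
$$A(u,\phi)=2\sum_n\Big\langle\frac sn u_n'\phi_n'+\frac ns u_n\phi_n\Big\rangle,\quad B(u,\phi)=\sum_n\langle s\,\delta u_n\,\delta\phi_n\rangle,\quad C(u,\phi)=\sum_n\langle s\,u_n\phi_n\rangle,$$
$$T=A-i\rho B+2i(\rho-b)C.$$
Write $A[u]=A(u,\bar u)$, and similarly for the other forms. Let $\mathcal H$ be the Hilbert space of sequences with $u_0=0$ and $A[u]<\infty$, and let $\mathbf e=(1,0,0,\dots)$.

Finite sequences of $C_c^\infty(0,\infty)$ functions are dense in $\mathcal H$. To see this, use cutoffs $\chi$ with $|s\chi'|\le1$, truncate in $n$, and mollify.

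**Lemma 4.** For $u\in\mathcal H$,
$$A[u]\ge2\sum_n\langle(s-\mu)|u_n|^2\rangle,\tag{4}$$
$$A[u]\ge2\kappa\,C[u],\qquad \kappa=\sup_{0<\vartheta<1}\Big(\vartheta-\frac{\vartheta^2\mu_+^2}{4(1-\vartheta^2)}\Big)\in(0,1].\tag{5}$$
For any numerical sequence with $u_0=0$ and any $N>0$,
$$N\sum_n|u_n|^2\le\sum_n n|u_n|^2+N^3\sum_n|\delta u_n|^2.\tag{6}$$

*Proof.* Let $0\le\vartheta\le1$. Expand $\frac2n\langle s|u_n'-\vartheta nu_n/s|^2\rangle\ge0$ and integrate the cross term by parts. Since $n\ge1$, this gives
$$A[u]\ge2\sum_n\Big\langle\Big(\frac{1-\vartheta^2}s+\vartheta(s-\mu)\Big)|u_n|^2\Big\rangle .$$
Taking $\vartheta=1$ gives (4). Completing the square gives (5).

In (6), the terms with $n\ge N$ are bounded by the first sum on the right. For $n<N$, use $|u_n|^2\le N\sum_k|\delta u_k|^2$. ∎

**Proposition 5.** The sequence $v$ is the unique element of $\mathbf e+\mathcal H$ such that $T(v,\phi)=0$ for all $\phi\in\mathcal H$. It is real analytic in $b$. With $S=T(v,v)$,
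$$\gamma=\operatorname{Re}S=A[v].\tag{7}$$

*Proof.* Smoothness of the stationary density at the origin gives $v_n=O(s^{1/2})$ for $n\ge1$. Hence $\langle|v_n|^2/s\rangle<\infty$.

Test (3) against $\chi^2\bar v_n$, with cutoffs $\chi$ as above, and let $\chi\to1$. Cauchy–Schwarz shows first that $\langle s|v_n'|^2\rangle<\infty$, and then that the term containing $\chi'$ tends to zero. Taking real parts,
$$2\Big\langle\frac sn|v_n'|^2+\frac ns|v_n|^2\Big\rangle=j_{n-1}-j_n,\qquad j_n=-\rho\langle s\operatorname{Im}(v_{n+1}\bar v_n)\rangle .$$
Since $|j_n|\le\rho m$, summing gives $v\in\mathbf e+\mathcal H$.

On $\mathcal H$ we have $B[u]\le4C[u]$, so $T$ is bounded by (5). Also $\operatorname{Re}T[u]=A[u]$. Equation (3) and density give $T(v,\cdot)=0$ on $\mathcal H$. Lax–Milgram gives uniqueness, and analyticity follows because $T$ is analytic in $b$.

Finally, $S=T(v,\mathbf e)=-i\rho\langle s(1-v_1)\rangle$ has real part $\gamma$, and $S=T(v,\bar v)$ has real part $A[v]$. ∎

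## 3. Proof of Theorem 1

Put
$$\varepsilon=(2/\rho)^{1/2},\qquad t=s/\varepsilon,\qquad D=t\partial_t,\qquad \ell=sp'/p=\mu\varepsilon t-\varepsilon^2t^2,$$
$$\eta=1-b/\rho=1-\sqrt{1-\varepsilon^4/4}=\sum_{l\ge1}\eta_l\varepsilon^{4l}.$$
With $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, equation (3) becomes $Pv=0$, where
$$P=-\frac1n(D^2+\ell D)+n+it^2(\Delta+2\eta)=\sum_{l\ge0}\varepsilon^lP_l .$$
The nonzero coefficients are
$$P_0=-\frac{D^2}n+n+it^2\Delta,\qquad P_1=-\frac{\mu t}nD,\qquad P_2=\frac{t^2}nD,\qquad P_{4l}=2i\eta_lt^2\quad(l\ge1).$$
Moreover, for test sequences $\phi$,
$$T(u,\phi)=2\int_0^\infty\sum_n(Pu)_n\phi_n\;p(\varepsilon t)\frac{dt}t.\tag{8}$$

We will solve $Pv=0$ as a power series in $\varepsilon$. The coefficients grow slowly enough in $t$ for the series to remain accurate at $t\asymp1/\varepsilon$.

### Step 1. Inverting $P_0$

Define spaces $\mathcal E_k$ (of sequences with $u_0=0$) and $\mathcal F_k$ by the norms
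$$\|u\|_{\mathcal E_k}^2=\int_0^\infty\sum_n\Big(\frac{|Du_n|^2}n+n|u_n|^2+t^2|\delta u_n|^2\Big)(1+t)^{2k}\frac{dt}t,$$
$$\|f\|_{\mathcal F_k}^2=\int_0^\infty\sum_n\frac{|f_n|^2}n(1+t)^{2k}\frac{dt}t .$$
For $l\ge1$, the operator $P_l$ maps $\mathcal E_{k+2}$ into $\mathcal F_k$.

**Lemma 6.** For $f\in\mathcal F_0$ there is a unique $u\in\mathcal E_0$ with $P_0u=f$. If $f\in\mathcal F_k$, then $u\in\mathcal E_k$.

*Proof.* Test sequences are dense in $\mathcal E_0$, as before. The form
$$T_0(u,\phi)=\int_0^\infty\sum_n\Big(\frac{Du_nD\phi_n}n+nu_n\phi_n-it^2\delta u_n\delta\phi_n\Big)\frac{dt}t$$
is bounded and satisfies $|T_0[u]|\ge2^{-1/2}\|u\|_{\mathcal E_0}^2$. Lax–Milgram gives the first assertion.

Let $w=\min(\max(t,t_0),t_1)^k$ and $U=wu$. Since $|Dw|\le kw\mathbf 1_{t>t_0}$, inequality (6) with $N=t^{2/3}$ gives
$$\begin{aligned}|T_0(u,w^2\bar u)-T_0[U]|&\le\int_{t_0}^\infty\sum_n\frac{2k|DU_n||U_n|+k^2|U_n|^2}n\frac{dt}t\\&\le\big(2kt_0^{-1/3}+k^2t_0^{-2/3}\big)\|U\|_{\mathcal E_0}^2 .\end{aligned}$$
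For large $t_0$ it follows that $\|wu\|_{\mathcal E_0}\le2\|wf\|_{\mathcal F_0}$. Let $t_1\to\infty$. ∎

Let $\mathcal S$ be the space of Schwartz functions on $[0,\infty)$, and let $\mathsf A=x+i\partial_x^2$. For each $f\in\mathcal S$, the problem
$$\mathsf AG=f,\qquad G(0)=0\tag{9}$$
has a unique solution in $\mathcal S$. Indeed, the same argument applies to the form $\int(xG\phi-iG'\phi')dx$ with polynomial weights in $x$. The equation then controls all derivatives.

The homogeneous solution with value $1$ at $0$ is
$$\Phi(x)=\frac{\operatorname{Ai}(e^{i\pi/6}x)}{\operatorname{Ai}(0)}\in\mathcal S.$$
It satisfies
$$\Phi''=ix\Phi,\qquad i\Phi'(0)=\alpha e^{-i\pi/3},\qquad \alpha=\frac{3^{1/3}\Gamma(2/3)}{\Gamma(1/3)}=2^{4/3}\gamma_0 .$$

### Step 2. Constructing the series

Fix a smooth $\chi(t)$ that vanishes for $t\le\frac12$ and equals $1$ for $t\ge1$. Put $h=t^{-2/3}$. For $F\in\mathcal S$, define the *profile of order $q$* by
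$$[q,F]_n=\chi(t)\,h^qF(nh),\qquad n\ge0 .$$
Given $k$, a profile of sufficiently high order lies in $\mathcal F_k$. It also lies in $\mathcal E_k$ if $F(0)=0$.

Suppose $qF(0)=0$, and put $\mathsf E=q+x\partial_x$. Then $x^{-1}\mathsf EF$ and $x^{-1}\mathsf E^2F$ belong to $\mathcal S$. Using $D=-\frac23h\partial_h$, $1/n=h/x$ and Taylor's theorem, we find
$$\begin{aligned}P_0[q,F]&\simeq[q-1,\mathsf AF]-\tfrac49[q+1,x^{-1}\mathsf E^2F]+\sum_{l\ge2}\tfrac{2i}{(2l)!}[q+2l-3,F^{(2l)}],\\
P_1[q,F]&\simeq\tfrac{2\mu}3[q-\tfrac12,x^{-1}\mathsf EF],\\ P_2[q,F]&\simeq-\tfrac23[q-2,x^{-1}\mathsf EF],\\ P_{4l}[q,F]&=2i\eta_l[q-3,F].\end{aligned}\tag{10}$$
Here $\simeq$ means equality modulo any prescribed $\mathcal F_k$, once the sum is truncated sufficiently late. The terms containing derivatives of $\chi$ lie in every $\mathcal F_k$.

Let $\mathcal I_j=\{q\in\frac j2+2\mathbb Z:\ q\ge-\frac j2\}$.

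**Lemma 7.** There are sequences $v^{(j)}$ and functions $F_{j,q}\in\mathcal S$, for $j\ge0$ and $q\in\mathcal I_j$, with the following properties.

- $\sum_{l=0}^jP_lv^{(j-l)}=0$.
- $F_{0,0}=\Phi$, and every other $F_{j,q}$ vanishes at $0$.
- For every $k$ and all sufficiently large $L$,
$$v^{(j)}-V_{j,L}\in\mathcal E_k,\qquad V_{j,L}=\mathbf 1_{j=0}(1-\chi)\mathbf e+\sum_{q\le L}[q,F_{j,q}].$$

The sequence $v^{(0)}$ does not depend on $\mu$.

*Proof.* We use induction on $j$. The sets $\mathcal I_{j-1}+\frac12$, $\mathcal I_{j-2}-1$ and $\mathcal I_{j-4l}-2$ for $l\ge1$ are contained in $\mathcal I_j$. So when (10) is inserted into the $j$th equation, every order that occurs is $q-1$ for some $q\in\mathcal I_j$.

The coefficient of order $q-1$ is $\mathsf AF_{j,q}$ plus a finite sum of terms with smaller $j$, or with the same $j$ and smaller $q$. Starting from $F_{0,0}=\Phi$, use (9) to make these coefficients vanish successively.

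For large $L$ we then have
$$P_0V_{j,L}+\sum_{l=1}^jP_lv^{(j-l)}\in\mathcal F_k.$$
When $j=0$, the additional term $it^2(1-\chi)\mathbf 1_{n=1}$ also lies in every $\mathcal F_k$. Lemma 6 removes this residual by a correction in $\mathcal E_k$. Uniqueness in $\mathcal E_0$ shows that the corrected sequence is independent of large $L$. Call it $v^{(j)}$. For $j=0$ the construction involves only $P_0$, which contains no parameters. ∎

### Step 3. The remainder

Let $V=\sum_{j<J}\varepsilon^jv^{(j)}\in\mathbf e+\mathcal H$, and put
$$\|f\|_\varepsilon^2=\int_0^\infty\sum_n\frac{|f_n|^2}n\,p(\varepsilon t)\frac{dt}t.$$
The residual $PV$ is a linear combination of $P_1v^{(j)}$, $P_2v^{(j)}$ and $t^2v^{(j)}$, for $j<J$, with coefficients $O(\varepsilon^J)$. Each of these sequences is an element of $\mathcal F_0$ plus finitely many profiles of order at least $-J/2-3$.

Since $\sum_n|F(nh)|^2=O(1/h)$, and $p$ is bounded with Gaussian decay, we get $\|PV\|_\varepsilon=O(\varepsilon^{2J/3-3})$. By Proposition 5 and (8),
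$$A[v-V]=-\operatorname{Re}T(V,\overline{v-V})\le\sqrt2\,\|PV\|_\varepsilon\,A[v-V]^{1/2}.$$
Hence (5) gives $\rho\,|\langle s(v_1-V_1)\rangle|=O(\varepsilon^{2J/3-5})$.

Let $g_j(t)$ be the coefficient of $\varepsilon^j$ in $it^2\big(\sum_j\varepsilon^jv_1^{(j)}-1+\eta\big)$. Because $-1+\eta$ is real, we have proved
$$\gamma=2\operatorname{Re}\sum_{j<J}\varepsilon^j\int_0^\infty g_j(t)\,p(\varepsilon t)\frac{dt}t+O(\varepsilon^{2J/3-5}).\tag{11}$$

### Step 4. Expanding the integrals

Consider the formal series
$$\mathcal V(n)=\sum_{j,q,l}\varepsilon^jh^{q+l}F_{j,q}^{(l)}(0)\frac{n^l}{l!},\qquad g=it^2\big(\mathcal V(1)-1+\eta\big)=\sum_{j,\nu}g_{j,\nu}\,\varepsilon^jt^\nu .$$
Call $j-\nu$ the *weight* of $\varepsilon^jt^\nu$. Since $\nu\le2+j/3$ in $g$, only finitely many of its monomials have weight below any given bound.

Lemma 7, Taylor's theorem and Cauchy–Schwarz show that, for every $k$,
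$$g_j=\mathbf 1_{t\ge1}\sum_{\nu\ge\nu_0}g_{j,\nu}t^\nu+R,\qquad\int_0^\infty|R|(1+t)^k\frac{dt}t<\infty,$$
provided $\nu_0$ is sufficiently negative. By Taylor expansion of $p(\varepsilon t)$, the remainder $R$ contributes to (11) a polynomial in $\varepsilon$ plus $O(\varepsilon^k)$.

Write $p(s)=\sum_{l\ge0}p_ls^l$, and set $p_l=0$ when $l$ is not a nonnegative integer. The monomial $\mathbf 1_{t\ge1}\varepsilon^jt^\nu$ contributes $\varepsilon^{j-\nu}$ times
$$\int_\varepsilon^\infty s^{\nu-1}p\,ds=\hat p_\nu-p_{-\nu}\log\varepsilon-\sum_{l\ne-\nu}\frac{p_l}{l+\nu}\varepsilon^{l+\nu},$$
where $\hat p_\nu$ is a constant. After multiplication by $\varepsilon^{j-\nu}$, the last sum is a power series in $\varepsilon$.

Define a linear map on monomials by
$$\operatorname{Sing}(\varepsilon^jt^\nu)=\varepsilon^{j-\nu}(\hat p_\nu-p_{-\nu}\log\varepsilon).$$
Since $J$ and $k$ are arbitrary, we obtain the complete expansion
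$$\gamma\sim2\operatorname{Re}\operatorname{Sing}(g)+\sum_{j\ge0}r_j\varepsilon^j,\qquad r_0=K_0\,p(0).\tag{12}$$
The constant $K_0$ is absolute, because only $g_0$ contributes to $r_0$.

### Step 5. Which powers occur

The coefficients of $\mathcal V$ are polynomials in $n$, and $\mathcal V(0)=1$. The Taylor series at $x=0$ of the equations defining the $F_{j,q}$ say that $P\mathcal V=0$ identically in $n$. Evaluating at $n=0$ gives
$$it^2\big(\mathcal V(1)+\mathcal V(-1)-2+2\eta\big)=(D^2+\ell D)\,\partial_n\mathcal V(0).$$
Therefore
$$g=g^{\rm odd}+\tfrac12(D^2+\ell D)\,\partial_n\mathcal V(0),\qquad g^{\rm odd}=i\sum_{j,q}\sum_{l\text{ odd}}\varepsilon^jh^{q+l-3}\frac{F_{j,q}^{(l)}(0)}{l!}.$$

Since $\int_\varepsilon^\infty(\nu^2+\nu\ell)s^{\nu-1}p\,ds=-\nu\varepsilon^\nu p(\varepsilon)$, we have
$$\operatorname{Sing}\big((D^2+\ell D)\varepsilon^jt^\nu\big)=-\nu\,p_{-\nu}\,\varepsilon^{j-\nu}.$$
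This is zero or a multiple of a positive integer power of $\varepsilon$. We may therefore replace $g$ by $g^{\rm odd}$ in (12), changing only the $r_j$ with $j\ge1$.

A monomial of $g^{\rm odd}$ has weight $(j+\frac23q)+\frac23(l-3)$. This belongs to $\frac43\mathbb Z$ and is at least $-\frac43$. A logarithm occurs only when $-\nu$ is a nonnegative integer. The weight is then a nonnegative integer, hence a multiple of $4$.

Since $\varepsilon=\sqrt2\,b^{-1/2}(1+b^{-2})^{-1/4}$, the expansion has the form asserted in Theorem 1.

### Step 6. The first terms

The factor $\varepsilon^jh^q$ has weight $0$ only for $(j,q)=(0,0)$. It has weight $\frac43$ only for $(0,2)$, $(1,\frac12)$ and $(2,-1)$. These three terms sum to $h^2G$, where $G=F_{0,2}+sF_{1,1/2}+s^2F_{2,-1}$. By (10),
$$\mathsf AG=-\tfrac i{12}\Phi^{(4)}+\tfrac49(x\Phi')'-\tfrac23\ell\,\Phi',\qquad G(0)=0.\tag{13}$$

Put $X=i\int_0^\infty x^2\Phi^2dx$ and $Y=\int_0^\infty x\Phi'^2dx$. Multiply $\Phi''=ix\Phi$ by $x\Phi$, and then by $x^2\Phi'$, and integrate. This gives $X+Y=\frac12$ and $Y=\frac32X$. Thus $X=\frac15$ and $Y=\frac3{10}$.

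Since $\Phi''(0)=0$ and $\Phi'''(0)=i$, we also have $i\int_0^\infty\Phi\Phi^{(4)}dx=1-X=\frac45$. Multiplying (13) by $\Phi$ and integrating now gives
$$-iG'(0)=-\tfrac1{15}-\tfrac2{15}+\tfrac13\ell .$$
Consequently, modulo terms of weight at least $\frac43$,
$$g^{\rm odd}=i\Phi'(0)\,t^{4/3}+\tfrac i6\Phi'''(0)+iG'(0)=\alpha e^{-i\pi/3}t^{4/3}+\tfrac1{30}-\tfrac13\ell .$$

Using $p'=(\mu-s)p$,
$$\operatorname{Sing}(t^{4/3})=\varepsilon^{-4/3}\langle s^{1/3}\rangle,\qquad \operatorname{Sing}(1)=\Big\langle(s-\mu)\log\frac s\varepsilon\Big\rangle,\qquad \operatorname{Sing}(\ell)=-p(0).$$
Substitution into (12) gives
$$\gamma=\gamma_0(2\rho)^{2/3}\langle s^{1/3}\rangle+\frac1{30}\Big\langle(s-\mu)\log\frac{\rho s^2}2\Big\rangle+\Big(K_0+\frac23\Big)p(0)+O(\varepsilon).$$
Now use $\rho=b+O(b^{-1})$ and undo the scaling (1), under which $s$ is multiplied by $\sigma/\sqrt a$. Theorem 1 follows, with $K=K_0+\frac23-\frac1{30}\log2$. ∎

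## 4. Proof of Theorem 2

### Reduction to one dimension

In (2), use the rotated Cartesian coordinates
$$x=\frac{r(\cos\psi-b\sin\psi)}\rho,\qquad y=\frac{r(b\cos\psi+\sin\psi)}\rho .$$
The angular drift is $2y(x+by)$, and $Q=\mu-s-2x(x+by)$. Hence the drift of $y$ is $yH$, where
$$H=2(\mu-s)-Q=\mu+(x+by)^2-\rho^2y^2\ \ge\ \mu-\rho^2y^2 .$$

For $R\ge\rho$, set
$$V(y)=\mu y^2-\tfrac12R^2y^4,\qquad \Lambda(R)=\frac{\int_0^\infty(R^2y^2-\mu)e^{V}dy}{\int_0^\infty e^Vdy}.$$
The substitution $u=Ry^2$ gives
$$\Lambda(R)+\mu=R\,\frac{I'(\mu/R)}{I(\mu/R)},\qquad I(\nu)\propto\int_0^\infty u^{-1/2}e^{\nu u-u^2/2}du,\quad I(0)=1.\tag{14}$$
In particular, $\Lambda(R)\to\infty$ as $R\to\infty$. Choose $R\ge\rho$ such that $\Lambda:=\Lambda(R)=\max(\Lambda(\rho),0)$.

The odd function
$$f(y)=2e^{-V(y)}\int_0^y(\Lambda+\mu-R^2z^2)e^{V(z)}dz$$
satisfies
$$\tfrac12f'-(1-yf)(\mu-R^2y^2)=\Lambda.$$
By the definition of $\Lambda$, we have $fe^V\to0$ at infinity. Differentiating $(1/y-f)e^V$ therefore shows that, for $y>0$,
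$$\frac1y-f(y)=e^{-V(y)}\int_y^\infty(z^{-2}+2\Lambda)e^{V(z)}dz\ge0 .$$
Thus $1-yf\ge0$ on $\mathbb R$. The right side is $O(y^{-3})$ at infinity, so $f$ and $f'$ are bounded.

Let $F(y)$ be a primitive of $f$. The stationary law has all moments, so Itô's formula gives $\mathbb E\,\mathcal LF=0$. Pointwise,
$$Q+\mathcal LF=2(\mu-s)-(1-yf)H+\tfrac12f'\le2(\mu-s)+\Lambda .$$
Taking expectations and using (14),
$$\gamma\le\max\Big\{\mu,\ \rho\,\frac{I'(\mu/\rho)}{I(\mu/\rho)}\Big\}.\tag{15}$$

### Estimating $I'/I$

We claim that $I'(\nu)/I(\nu)\le\max\{\nu,\frac12+\frac38\nu_+\}$. We have
$$c:=I'(0)=\sqrt2\,\Gamma(3/4)/\Gamma(1/4)=0.477\ldots<\tfrac12 .$$
Since $I$ is log-convex, the claim holds for $\nu\le0$.

Integration by parts gives $I''=\nu I'+\frac12I$, so
$$I'-\nu I=c-\tfrac12\int_0^\nu I.$$
For $\nu\ge0$ we have $I\ge1+c\nu+\nu^2/4$. Hence, for $0\le\nu\le\frac45$,
$$\begin{aligned}\big(\tfrac12+\tfrac38\nu\big)I-I'&=\big(\tfrac12-\tfrac58\nu\big)I+\tfrac12\int_0^\nu I-c\\&\ge\big(\tfrac12-c\big)\big(1-\tfrac12\nu+\tfrac38\nu^2\big)+\nu\big(\tfrac18-\tfrac1{16}\nu-\tfrac{11}{96}\nu^2\big)>0 .\end{aligned}$$
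In particular, the decreasing function $I'-\nu I$ is negative at $\frac45$, and so for all $\nu\ge\frac45$. This proves the claim. With (15), it proves the inequality of Theorem 2.

### The two consequences

If $\rho\le\frac54\mu$, the inequality gives $\lambda\le2(\mu-m)<0$.

If $b\le2$, it suffices to show that
$$2m-\mu-\tfrac38\mu_+>\sqrt5/2=1.118\ldots$$
As a function of $\mu$, the mean $m$ has derivative $m'=\operatorname{Var}s=1-m(m-\mu)$. It is convex, because $m-\mu$ is the reciprocal Gaussian Mills ratio at $-\mu$, which is convex [S].

Since $m'(0)=1-2/\pi<\frac12$, for $\mu\le0$ we have $2m-\mu\ge2m(0)>1.59$.

The function $2m-\frac{11}8\mu$ attains its minimum where $m'=\frac{11}{16}$. Since $m(1)=1.287\ldots$, we have $m'(1)<0.64$. So the minimum occurs at some $\mu>1$, where $m>1.28$. At that point $m-\mu=5/(16m)$, and
$$2m-\tfrac{11}8\mu=\frac{5m}8+\frac{55}{128\,m}>1.13 .$$
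This completes the proof. ∎

## 5. Proof of Theorem 3

### A monotonicity criterion

**Proposition 8.** If $b\ge0$ and $\gamma>m/(2\kappa^3)$, then $\partial_b\lambda>0$.

*Proof.* Since $T$ is symmetric and $\partial_bv\in\mathcal H$,
$$\partial_bS=(\partial_bT)(v,v)=-i\tfrac b\rho B(v,v)+2i\big(\tfrac b\rho-1\big)C(v,v).$$
Using $\rho^2-b^2=1$, this becomes
$$\rho^2\partial_bS=b\,\big(S-A(v,v)\big)-2i\,C(v,v).$$
Put $A_R=A[\operatorname{Re}v]$ and $A_I=A[\operatorname{Im}v]$, so that $\gamma=A_R+A_I$ by (7). Taking real parts and applying (5),
$$\rho^2\partial_b\lambda=2bA_I+4C(\operatorname{Re}v,\operatorname{Im}v)\ge2bA_I-\frac2\kappa\sqrt{A_RA_I}.\tag{16}$$
By Cauchy–Schwarz and (5),
$$\gamma^2=\rho^2\langle s\operatorname{Im}v_1\rangle^2\le\frac{\rho^2mA_I}{2\kappa}.$$
Since $\kappa\le1$,
$$b^2A_I-\frac{A_R}{\kappa^2}\ge\rho^2A_I-\frac\gamma{\kappa^2}\ge\gamma\Big(\frac{2\kappa\gamma}m-\frac1{\kappa^2}\Big)>0 .$$
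So the right side of (16) is positive. ∎

Part 1 of Theorem 3 now follows. The function $\lambda$ is analytic by Proposition 5, and it tends to $\infty$ by Theorem 1. It therefore has finitely many zeros, and Proposition 8 applies for all large $b$.

### The range $\mu\le2/5$

Taking $\vartheta=\frac56$ in (5) gives $\kappa\ge\frac{49}{66}$. Hence $1/(2\kappa^3)<\frac54$.

On the other hand, $2m-\mu>1.49\,m$. This is clear for $\mu\le0$. For $0<\mu\le\frac25$ it follows from $m\ge\sqrt{2/\pi}$.

By Proposition 8, $\lambda\ge0$ therefore implies $\partial_b\lambda>0$. Since $\lambda<0$ at $b=0$ and $\lambda\to\infty$, there is exactly one zero, and it is simple.

### The limit $\mu\to-\infty$

Set
$$f_\mu(\beta)=|\mu|^{-1}\lambda(\mu,1,\beta\mu^2,1)=\lambda(-1,\mu^{-2},\beta,1).$$
We first show that $f_\mu(\beta)$ converges for each fixed $\beta$. The stationary laws of (2) with parameters $(-1,a,\beta,1)$ have uniformly Gaussian tails as $a\to0$. The diffusion with $a=0$ is elliptic and non-explosive. By continuous dependence of solutions on the coefficients, every weak limit is its unique stationary law. Hence $\mathbb E\,Q$ converges.

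Next we bound $f_\mu'$ below. Integration by parts gives $\langle s^k\rangle\le k!\,|\mu|^{-k}$. For $b\ge b_c$ we thus have
$$|\mu|\le\gamma\le\rho m\le\rho/|\mu|.$$
Together with (P3), this shows that $\beta_\mu:=b_c/\mu^2\in[1-o(1),k_1]$. Also
$$\gamma^2\le\rho^2\langle s^3\rangle\big\langle(\operatorname{Im}v_1)^2/s\big\rangle\le3\rho^2|\mu|^{-3}A_I.$$
Since $\kappa=1$, inequality (16) gives, for $b\ge b_c$,
$$\rho^2\partial_b\lambda\ge2bA_I-\gamma\ge\gamma\Big(\frac{2b\mu^4}{3\rho^2}-1\Big).$$
Hence there is $c>0$ such that $f_\mu'\ge c$ on $[\beta_\mu,k_1]$ for all large $|\mu|$.

Suppose that $\liminf\beta_\mu<\beta<\limsup\beta_\mu$. Then $f_\mu(\beta)$ is negative along one sequence and bounded below by a positive constant along another. This contradicts its convergence. So $\beta_\mu$ has a limit in $[1,k_1]$.

### Large positive $\mu$

Now set $f_\mu(\beta)=\mu^{-1}\lambda(\mu,1,\beta\mu,1)$ and $\beta_*=\sqrt{2c_*}$.

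For $\mu\ge\frac43$, Theorem 2 gives $f_\mu<0$ on $[0,1]$. By (P3) and (P4), all zeros of $f_\mu$ therefore tend to $\beta_*$. It remains to show that $f_\mu'>0$ on a fixed neighbourhood of $\beta_*$ for large $\mu$. This follows from the next two claims.

**Claim A. $\Psi'(c_*)>0$.**

Let $M(\tau)=\int_0^\infty(u-1)u^{-1/2}e^{-\tau W(u)}du$. Since $M(1/c_*)=0$, it suffices to show that $M'<0$.

In the integral for $-M'$, the range $u>\sqrt3$ contributes positively. On $(0,\sqrt3)$, each value $w\in(-\frac13,0)$ of $W$ has two preimages $u_-<1<u_+$, and $|W'|=|u^2-1|/2$. This range contributes
$$\int_{-1/3}^0we^{-\tau w}\Big(\frac2{\sqrt{u_+}(1+u_+)}-\frac2{\sqrt{u_-}(1+u_-)}\Big)dw>0 .$$

**Claim B. The convergence in (P4) holds in $C^1$ near $\beta_*$.**

We show that $f_\mu$ extends holomorphically to a fixed disc about $\beta_*$, with a uniform bound. Let $\mu\ge1$. Constants below do not depend on $\mu$.

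For $z>0$ we have $z\le2(z-1)+3z^{-1/3}$. Apply this with $z=s/\mu$, and then use (4) and (6) with $N=d\,(\mu s^2)^{1/3}$. For all $d>0$ and $u\in\mathcal H$, this gives
$$\mu^{-1}C[u]\le(1+2/d)A[u]+3d^2\mu B[u].\tag{17}$$
Put $\|u\|_*^2=A[u]+\mu B[u]+\mu^{-1}C[u]$. At $b=\beta_*\mu$ we have $2(\rho-b)\le1/b$, so
$$\operatorname{Re}T[u]=A[u],\qquad-\operatorname{Im}T[u]\ge\beta_*\mu B[u]-(\beta_*\mu)^{-1}C[u].$$
Taking $d$ small in (17) gives $|T[u]|\ge c\|u\|_*^2$ on $\mathcal H$.

For complex $\beta$ near $\beta_*$ and $b=\beta\mu$, the coefficients
$$\rho/\mu=\sqrt{\beta^2+\mu^{-2}},\qquad \mu(\rho-b)=\big(\beta+\sqrt{\beta^2+\mu^{-2}}\big)^{-1}$$
are holomorphic and uniformly Lipschitz. So on a fixed disc about $\beta_*$, the form $T$ is uniformly bounded for $\|\cdot\|_*$ and uniformly coercive on $\mathcal H$. By Lax–Milgram, $S$ extends holomorphically to this disc, and $|S|=O(\|\xi\|_*^2)$ for every $\xi\in\mathbf e+\mathcal H$.

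Choose $\xi_n=\min(1,2s/\mu)(1-n/\mu)_+$ for $n\ge1$. We have $m=O(\mu)$ and $\mathbb P(s<\mu/2)=O(e^{-\mu^2/8})$. It follows that
$$A[\xi]=O(\mu),\qquad B[\xi]=O(1),\qquad C[\xi]=O(\mu^2).$$
Thus $|S|=O(\mu)$ on the disc, and
$$\mu^{-1}\Big(\tfrac12S(\beta\mu)+\tfrac12\overline{S(\bar\beta\mu)}-(2m-\mu)\Big)$$
is a uniformly bounded holomorphic extension of $f_\mu$. Vitali's theorem and (P4) prove Claim B.

For large $\mu$, the zero is therefore unique and simple, and $b_c/\mu\to\beta_*$. This completes the proof of Theorem 3. ∎
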